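# Kähler–Ricci flow on affine manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of the complete Kähler–Ricci flow on an arbitrary smooth affine variety, starting from the induced Euclidean metric or any other metric of conical growth. If the logarithmic Kodaira dimension is nonnegative, the normalized flow converges, without surgery, to a canonical twisted Kähler–Einstein current on the log canonical model. The same holds for bulging growth. If the logarithmic Kodaira dimension is negative, the conical flow collapses the fibers of an adjoint fibration. We also find the limit of the Cheng–Yau metrics on large balls in an affine variety.

## 1. Introduction

Let $\overline X$ be a projective manifold of dimension $n$, let $D$ be a reduced divisor with simple normal crossings, and put $X=\overline X-D$. The Ricci-flat metrics of Tian and Yau [TY] on such manifolds have cylindrical, bulging or conical ends. Lott and Zhang [LZ2] proved that the Kähler–Ricci flow preserves each of these geometries. They gave conditions for the flow to be immortal and asked how it behaves as $t\to\infty$.

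On a compact manifold, the program of Song and Tian [ST2] says that the flow should reach a minimal model by surgeries and then collapse to the canonical model. The second step is proved in [ST1, EGZ3]. On open manifolds, the convergence results that we know of concern noncollapsed limits, such as Kähler–Einstein metrics [Cha, LZ1, GT] or flows near an expanding soliton [ChL]. The compact proofs of collapse use the fact that all fibers have the same cohomologically determined volume. In the setting of [LZ2] the fibers have infinite volume.

In this paper we prove the Song–Tian picture for affine manifolds. We make no nefness assumption, and $D$ can have any number of components.

Let $X\subset\mathbb C^N$ be a smooth connected affine variety and put $\rho=\log(1+|z|^2)$. Choose $\overline X$ to dominate the projective closure, and let $H$ be the pullback of the hyperplane at infinity. Let $\kappa$ be the Iitaka dimension of $K_{\overline X}+D$.

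If $\kappa\ge0$, let $f:X\dashrightarrow Y$ be the map to the log canonical model. On a minimal model, its general fiber is a log Calabi–Yau pair of dimension $d=n-\kappa$. Let $k$ be the codimension of the minimal log canonical centers in a dlt model of this pair. Thus $1\le k\le d$ if $d>0$, and we put $k=0$ if $d=0$. In Section 3 we construct a canonical current $\omega_{\rm can}$ on $Y$. On a Zariski open set it satisfies
$$\operatorname{Ric}(\omega_{\rm can})=-\omega_{\rm can}+\omega_{\rm WP},$$
where $\omega_{\rm WP}$ is the Weil–Petersson form of the family of minimal centers. It determines a singular volume form $e^{\psi_{\rm can}}$ on $X$, up to a constant factor. The current $T_{\rm can}=dd^c\psi_{\rm can}$ is the sum of $f^*\omega_{\rm can}$ and the fixed part of the log pluricanonical systems.

By a *complete flow* we mean a smooth solution of $\partial_t\omega=-\operatorname{Ric}(\omega)$ on $[0,\infty)$ with complete time slices. No curvature bound is assumed.

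**Definition 1.1.** Let $\chi(r)=e^{ar}$ with $a>0$ (the *conical* case), or $\chi(r)=cr^a$ with $c>0$, $a>1$ (the *bulging* case). A Kähler metric $\omega_0$ has *growth* $\chi$ if for each $\delta\in(0,1)$ there are $P_\pm\in C^\infty(X)$ with
$$dd^cP_-\le\omega_0\le dd^cP_+,\qquad P_-\ge\chi((1-\delta)\rho),\qquad P_+\le\chi((1+\delta)\rho).$$

The metric need not be exact. The conical and bulging superstandard metrics of [LZ2] are examples.

### 1.1. Conical growth

Any Kähler metric biLipschitz to the induced Euclidean metric has growth $e^r$. It is the initial metric of a complete flow, by Proposition 6.1.

**Theorem 1.2.** *Let $\omega(t)$ be a complete flow on a smooth affine variety, whose initial metric has growth $e^{ar}$.*

(a) *If $\kappa\ge0$ then $\omega(t)/t\to T_{\rm can}$ as currents. Moreover, for some constant $c_0$,*
$$\log\frac{\omega(t)^n}{t^n}+(d+k)\log\log t\longrightarrow\psi_{\rm can}+c_0\quad\text{in }L^1_{\rm loc}(X).$$

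(b) *If $\kappa=-\infty$, let $\lambda>0$ be the least number for which $K_{\overline X}+D+\lambda H$ is pseudoeffective. Then*
$$\frac1{\log t}\log\frac{\omega(t)^n}{\omega(0)^n}\longrightarrow n-\frac\lambda a\quad\text{in }L^1_{\rm loc}(X).$$
*The currents $\omega(t)/t$ subconverge as $t\to\infty$, and each limit extends to a closed positive current in $2\pi c_1(K_{\overline X}+D+\lambda H)$.*

In (b), the class $K_{\overline X}+D+\lambda H$ is not big and has a good minimal model [BCHM]. So every limit, apart from a fixed divisor, is pulled back from the lower-dimensional base of its Iitaka fibration.

### 1.2. Bulging growth

**Theorem 1.3.** *Let $\omega(t)$ be a complete flow on a smooth affine variety with $\kappa\ge0$, whose initial metric has growth $cr^a$. Then $\omega(t)/t\to T_{\rm can}$, and for some constant $c_0$,*
$$\log\frac{\omega(t)^n}{t^n}+\frac{d+k}{a}\log t\longrightarrow\psi_{\rm can}+c_0\quad\text{in }L^1_{\rm loc}(X).$$

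In particular, such a flow can be static only if $\kappa=0$ and $a=(n+k)/n$. For $k=1$ this is the exponent of Tian and Yau.

As an example, remove from $\mathbb P^1\times\mathbb P^2$ a smooth divisor $D$ of bidegree $(e,3)$, with $e\ge3$. Then $d=2$ and $k=1$. The conical and bulging flows on $X$ collapse to the Song–Tian metric on the base of the elliptic surface $D$. So they have the same limit as the flow on the divisor.

### 1.3. Cheng–Yau metrics and arbitrary initial metrics

For large $L$, the domain $U_L=\{\rho<L\}$ is strongly pseudoconvex. It has a complete Kähler–Einstein metric $dd^c\psi_L$ with volume form $e^{\psi_L}$ [CY]. These volume forms decrease with $L$, as in [MY], and tend to zero when $\kappa<n$. Theorem 1.2(a) rests on their renormalized limit.

**Theorem 1.4.** *If $0\le\kappa<n$ then, for some constant $c_0$, we have $\psi_L+(d+k)\log L\to\psi_{\rm can}+c_0$ in $L^1_{\rm loc}(X)$.*

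For Tian–Yau spaces, where $\kappa=0$ and $k=1$, geometric limits of Cheng–Yau metrics are described in [Cu].

When $\kappa=n$, no assumption on the initial metric is needed. This case is much easier, and is close in spirit to [Cha, GT, BG].

**Theorem 1.5.** *Let $\omega(t)$ be a complete flow on a connected complex manifold $X$. Then $\omega(t)^n/t^n$ decreases to a singular volume form, possibly zero, that depends only on $X$. If $X=\overline X-D$ and $K_{\overline X}+D$ is big, then $\omega(t)/t$ converges smoothly to a Kähler–Einstein metric off the augmented base locus.*

### 1.4. Structure of the paper

Section 2 collects standard facts, and Section 3 constructs $\psi_{\rm can}$.

Section 4 is the core of the paper. At logarithmic scale an open fiber becomes a union of real cones, its skeleton. We prove that the relevant potentials split into a function on $Y$ plus a function on the skeleton that is the same for almost all fibers. This replaces the equality of fiber volumes in the compact case.

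Section 5 proves Theorem 1.4. Sections 6 and 7 prove Theorems 1.2 and 1.3. Appendix A treats complete flows without curvature bounds and proves Theorem 1.5. Appendix B contains two estimates for plurisubharmonic (psh) functions.

### 1.5. Further directions

When $\kappa<n$ we obtain convergence of potentials and of logarithms of volume forms. We do not prove smooth or Gromov–Hausdorff convergence, or uniqueness of the limit in Theorem 1.2(b). Cylindrical ends are covered only by Theorem 1.5, and bulging flows with $\kappa=-\infty$ are not treated. One can also ask whether Theorem 1.4 has an analog for arbitrary pseudoconvex exhaustions.

## 2. Background material

We write $dd^c=\sqrt{-1}\,\partial\overline\partial$. A *weight* on $\tau K_X$ is $\tau$ times the logarithm of a volume form, plus a function. A *subsolution* is a psh weight $\psi\not\equiv-\infty$ on $K_X$ with $(dd^c\psi)^n\ge e^\psi$. Products of unbounded currents are nonpluripolar.

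We freely use the comparison principle, compactness of psh functions, and the fact that a maximum of subsolutions is a subsolution [GZ]. We also use the following facts.

**(F1)** [EGZ1, GZ] Let $\Theta\ge0$ be a closed form on a compact Kähler manifold, with $\int\Theta^n>0$. Let $m\neq0$ be a measure with $L^p$ density, $p>1$, and let $\beta>0$. Then $(\Theta+dd^cv)^n=e^{\beta v}m$ has a bounded $\Theta$-psh solution. It dominates every $\Theta$-psh subsolution of this equation.

**(F2)** [EGZ2] Suppose that $u$ is psh and $(dd^cu)^n\ge e^{\beta u}m$, where $m$ has continuous density. If a $C^2$ function $q$ touches $u$ from above, then $dd^cq\ge0$ and $(dd^cq)^n\ge e^{\beta u}m$ at the contact point. (For unbounded $u$, replace $u$ by $\max(u,|z|^2-C)$.)

The weight $\psi_L$ tends to $+\infty$ at $\partial U_L$. By (F2), it dominates all subsolutions on $U_L$.

Let $\mu_D$ be a volume form with logarithmic poles along $D$. Comparison with the Poincaré metrics of balls of fixed size in logarithmic coordinates gives
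$$\psi_L\le\log\mu_D+C\quad\text{on }U_{L-1}.\tag{2.1}$$
For affine $X$, we choose $\overline X$ so that $D$ is the support of an effective ample divisor. The usual construction of a metric of Poincaré type then gives a smooth psh weight $\psi_*$ on $K_X$ with
$$|\psi_*-\log\mu_D|\le C(1+\rho),\qquad (dd^c\psi_*)^n\ge C^{-1}(1+\rho)^{-2n}\mu_D.\tag{2.2}$$

For a flow with initial metric $\omega_0$, put
$$V(t)=\log\frac{\omega(t)^n}{t^n},\qquad\Psi(t)=\frac1t\int_0^tV,\qquad\Phi(t)=\int_0^t\log\omega^n=t(\Psi(t)+n\log t-n).$$
Then $\omega(t)/t=\omega_0/t+dd^c\Psi(t)$. The next result is proved in Appendix A.

**Proposition 2.1.** *For a complete flow on any complex manifold, the following hold.*

(i) *$V(t)$ is nonincreasing in $t$.*

(ii) *Let $\psi$ be a weight on $K_X$ with $s\omega_0+dd^c\psi\ge0$ and $(s\omega_0+dd^c\psi)^n\ge e^\psi$. If $0\le st\le1$ then $\Psi(t)\ge\psi-nst$.*

(iii) *Let $U$ be a relatively compact domain, and let $\psi_U$ be a smooth psh solution of $(dd^c\psi_U)^n=e^{\psi_U}$ that tends to $+\infty$ at $\partial U$. If $\omega_0\le dd^cP$ near $\overline U$, then $\Psi(t)\le\psi_U+(\sup_UP-P)/t$.*

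By (i), $V(t)$ lies between its averages over $[t,bt]$ and $[t/b,t]$, for any $b>1$. These averages are determined by $\Psi$. Letting $t\to\infty$ and then $b\to1$, we see that it suffices to prove Theorems 1.2 and 1.3 with $\Psi$ in place of $V$.

## 3. The canonical current

In this section we fix a birational model, define a residue measure on $Y$, and construct $\psi_{\rm can}$. We assume that $X$ is affine and $K_{\overline X}+D$ is pseudoeffective.

### 3.1. Birational models

Since $D$ supports an ample divisor, it is $\mathbb Q$-linearly equivalent to a klt boundary with an ample part. We can therefore use the finiteness of minimal models [BCHM, Corollary 1.1.5] and the basepoint-free theorem.

They give a rational $\epsilon_0>0$ and a birational contraction $\overline X\dashrightarrow X'$, with $X'$ projective and $\mathbb Q$-factorial, that has the following property. For rational $\epsilon\in[0,\epsilon_0]$, the divisor $K_{X'}+D'+\epsilon H'$ is semiample, and on a common resolution $p:W\to\overline X$, $q:W\to X'$,
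$$p^*(K_{\overline X}+D+\epsilon H)=q^*(K_{X'}+D'+\epsilon H')+E_\epsilon,\tag{3.1}$$
with $E_\epsilon$ effective and $q$-exceptional. In particular $\kappa\ge0$, and $K_{X'}+D'\sim_{\mathbb Q}f^*A$ for a fibration $f:X'\to Y$ and an ample $A$. We also write $f$ for the map $W\to Y$, and usually omit pullbacks.

A basis $\{s_i\}$ of $H^0(m(K_{\overline X}+D))=H^0(Y,mA)$, for large divisible $m$, defines a measure $\mu=(\sum|s_i|^2)^{1/m}$ and a Fubini–Study form $\omega_Y\in2\pi c_1(A)$. On a Zariski open set, $dd^c\log\mu=\omega_Y$. On $W$, the measure $\mu$ is a smooth volume form times $\prod|\sigma_i|^{-2e_i}$. Here $\sigma_i$ defines $D_i$ and $K_W+\sum e_iD_i=q^*(K_{X'}+D')$.

Choose a metric on $H'$ whose curvature $\theta$ satisfies $\omega_Y+\epsilon_0\theta\ge0$, and put $\rho'=-\log|\sigma_{H'}|^2$. The negativity lemma gives $p^*H\le q^*H'$. Using (3.1), we can thus arrange that
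$$\rho\le\rho',\qquad e^{\epsilon_0(\rho'-\rho)}\mu\le C\mu_D.\tag{3.2}$$
Hence $e_i\le1$. If $e_i=1$, then $\rho$ has a pole along $D_i$ and $\rho'-\rho$ does not.

It also follows from (3.2) that if $v$ is $(\tau\omega_Y+\epsilon\theta)$-psh on $W$ and $0\le\epsilon\le\tau\epsilon_0$, then $\tau\log\mu+\epsilon\rho'+v$ is a psh weight on $\tau K_X$.

### 3.2. The residue measure

Choose a section $s_Y$ of a multiple $mA$ so that $Y^\circ=\{s_Y\ne0\}$ is smooth, and so that over $Y^\circ$ the map $f$ is smooth and the divisors above have relative simple normal crossings. After blowing up, we can assume that they have simple normal crossings together with $f^{-1}(Y-Y^\circ)$. Normalize $s_Y$ so that $\varrho=-\frac1m\log|s_Y|^2\ge0$.

Let $S=\sum S_i$ be the sum of the horizontal $D_i$ with $e_i=1$. For $y\in Y^\circ$, put $F_y=f^{-1}(y)\subset W$. A *stratum* of $F_y$ is $F_y$ itself, or a connected component of an intersection of divisors $S_i\cap F_y$.

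We use a theorem of Kollár [Ko, §8, Theorem 10, Proposition 14]. The minimal log canonical centers of a connected projective dlt Calabi–Yau pair are birational to each other, by maps that preserve Poincaré residues. Their crepant birational class is the same on a crepant log resolution. Consequently, the minimal strata of $F_y$ all have the same codimension $k$ and the same residual mass.

Let $\nu$ be the pushforward to $Y^\circ$ of the residue of $\mu$ along the union of the minimal strata. It is a positive volume form, and
$$\omega_{\rm WP}=\omega_Y-dd^c\log\nu$$
is the curvature of the Hodge metric of the minimal strata. Write $\mu=\int\mu_y\,d\nu(y)$. The residue of $\mu_y$ on each minimal stratum has the same mass, independent of $y$.

For small $\epsilon>0$ and a large fixed $C$, put
$$m_\epsilon=\epsilon^ke^{-\epsilon\rho'+\sqrt\epsilon(\rho'-\rho)}\mu=\int m_{\epsilon,y}\,d\nu(y),\qquad\phi_0=-4n\log(\varrho+C).$$
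The function $\phi_0$ is negative and $\frac12\omega_Y$-psh, and has full Monge–Ampère mass [GZ]. We have
$$\sup_\epsilon\int_We^{\phi_0/2}dm_\epsilon<\infty,\qquad\int_Ye^{\phi_0/2}d\nu<\infty.\tag{3.3}$$
Indeed, a chart meets at most $k$ components of $S$, and each contributes $O(\epsilon^{-1})$. The vertical logarithmic poles are made integrable by $(\varrho+C)^{-2n}$. The remaining poles are uniformly integrable.

### 3.3. The canonical potential

For a compact set $Q\subset Y^\circ$ of positive measure, apply (F1) on a resolution of $Y$. This gives a bounded solution of
$$(\omega_Y+dd^c\phi_Q)^\kappa=1_Qe^{\phi_Q}\nu.$$
The functions $\phi_Q$ decrease as $Q$ increases.

By (3.3) and [GZ], there is a $\phi_1\le0$ of full mass with $(\frac12\omega_Y+dd^c\phi_1)^\kappa=ce^{\phi_0}\nu$ for some $c>0$. Then $\phi_Q\ge\phi_0+\phi_1+\log c$. So when $Q$ increases to a set of full measure, $\phi_Q$ decreases to a solution $\phi$ of
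$$(\omega_Y+dd^c\phi)^\kappa=e^\phi\nu,\qquad\int e^\phi\nu=\int\omega_Y^\kappa.\tag{3.4}$$
It is unique by the comparison principle. We define
$$\omega_{\rm can}=\omega_Y+dd^c\phi,\qquad\psi_{\rm can}=\log\mu+\phi.$$
Other choices of $\mu$ and $W$ change $\psi_{\rm can}$ only by a constant.

From now on, $Q$ denotes a compact subset of $Y^\circ$ of positive measure on which $\phi$ is bounded. Such sets exhaust $Y^\circ$ up to a null set.

If $d=0$ then $\psi_{\rm can}$ is a subsolution of full mass. By the argument for (2.1), every subsolution on $X$ defines a psh metric on $K_{\overline X}+D$. So $\psi_{\rm can}$ is the largest subsolution, by the comparison principle. In this case Theorems 1.2 and 1.3 follow from the proof of Theorem 1.5. Below we assume that $d\ge1$.

## 4. Splitting of potentials

In Subsection 4.1 we introduce the skeleton. In Subsection 4.2 we construct one family of potentials that nearly solves a Monge–Ampère equation on almost every fiber. In Subsection 4.3 we use it as a barrier on $W$.

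### 4.1. The skeleton

Make a finite base change, étale over $Y^\circ$, that kills the monodromy of the strata, and resolve over $Y-Y^\circ$. The objects of Section 3 pull back, and (3.2)–(3.4) persist. In this section, and whenever the symbols $\preceq,\succeq,\approx$ below are used, we work on this cover without changing notation.

Let $Z$ be a stratum cut out by the $S_i$ with $i\in I$. For $t\in[0,\infty)^I$, let $\mathcal N_Z(t)\subset F_y$ be the component of $\{|\sigma_i|^2\le e^{-t_i},\ i\in I\}$ that contains $Z$. We scale the metrics so that these sets are tubular neighborhoods, for $y$ in a given compact set.

The *skeleton* $\Sigma$ is the union of the cones $[0,\infty)^I$, one for each minimal stratum, joined at their origins. Define $x_\epsilon:F_y\to\Sigma$ by $x_\epsilon=(-\epsilon\log|\sigma_i|^2)_{i\in I}$ on the tubes $\mathcal N_Z(0)$ of the minimal strata, and by $x_\epsilon=0$ elsewhere. The complement of these tubes has $m_{\epsilon,y}$-mass $O(\epsilon)$.

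Put $\ell(x)=\sum b_ix_i$, where $b_i>0$ is the multiplicity of $S_i$ in $p^*H$. Integration in polar coordinates, as in [BJ, Wa], gives
$$(x_\epsilon)_*m_{\epsilon,y}\longrightarrow m_0=c\,e^{-\ell}dx,\tag{4.1}$$
with convergence of total masses. By Subsection 3.2, the constant $c$ depends neither on the cone nor on $y$.

Given functions $g_\epsilon$ on $W$ and $g$ on $Y^\circ\times\Sigma$, we write $g_\epsilon\preceq g$ *over* $Q$ if for every $\delta>0$,
$$m_\epsilon\big(f^{-1}(Q)\cap\{g_\epsilon>g(f,x_\epsilon)+\delta\}\big)\to0\quad\text{as }\epsilon\to0.$$
We define $\succeq$ similarly, and $\approx$ means that both hold. If $Q$ is not mentioned then it is arbitrary. For example, $\epsilon\rho\approx\ell$, $\epsilon\rho'\approx\ell$ and $\sqrt\epsilon(\rho'-\rho)\approx0$.

Fix a Hodge form $\omega_W$. Let $v_\epsilon$ be $\Lambda\epsilon\omega_W$-psh on $F_y$, and put $h_\epsilon(x)=\sup_{\mathcal N_Z(x/\epsilon)}v_\epsilon$. Proposition B.1 gives, on each cone,
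$$|h_\epsilon(x)-h_\epsilon(x')|\le C\Lambda(|x-x'|+\epsilon),\qquad|h_\epsilon(0)-\sup_{F_y}v_\epsilon|\le C\Lambda\epsilon,\tag{4.2}$$
$$v_\epsilon-h_\epsilon\circ x_\epsilon\to0\quad\text{in }m_{\epsilon,y}\text{-measure}.\tag{4.3}$$
These statements are uniform in $v_\epsilon$ and locally uniform in $y$.

### 4.2. Model potentials

Let $B$ be an ample $\mathbb Q$-divisor on $W$, with Kähler form $\omega_B\in2\pi c_1(B)$. Let $\beta>0$. Let $G=1_{\{\ell<R\}}G_0$, where $0<R<\infty$ and $G_0$ is positive and continuous on $\Sigma$. For a bounded $\epsilon\omega_B$-psh function $v$ on $F_y$, put
$$\mathrm{MA}_y(v)=\epsilon^{-d}(\epsilon\omega_B+dd^cv)^d,\qquad\mathcal D_{\epsilon,y}(v)=\mathcal E_{\epsilon,y}(v)-\frac1\beta\int e^{\beta v}G(x_\epsilon)\,dm_{\epsilon,y}.$$
Here $\mathcal E_{\epsilon,y}$ is the primitive of $\mathrm{MA}_y$ that vanishes at $0$. It is increasing and concave.

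**Proposition 4.1.** *Given $\delta>0$, there are uniformly bounded smooth functions $\xi_\epsilon$ on $W$, which are $\epsilon(\omega_B+C_\delta\omega_Y)$-psh, and a Lipschitz function $h$ on $\Sigma$, with the following properties. We have $\xi_\epsilon\approx h$, and for almost every $y$,*
$$\limsup_{\epsilon\to0}\Big(\sup_v\mathcal D_{\epsilon,y}(v)-\mathcal D_{\epsilon,y}(\xi_\epsilon)\Big)\le\delta^2.\tag{4.4}$$

*Proof.* Put $\mathcal D(y)=\limsup_\epsilon\sup_v\mathcal D_{\epsilon,y}(v)$. By (4.1)–(4.3), the integral in $\mathcal D_{\epsilon,y}(v)$ is at least $ce^{\beta\sup v}$. Also $\mathcal E_{\epsilon,y}(v)\le(\int_{F_y}\omega_B^d)\sup v$. Hence $\mathcal D(y)$ is finite, and maximizing sequences have bounded suprema.

For $x$ in the interior of a cone of $\Sigma$, let $\operatorname{ord}_x$ be the monomial valuation with weights $x$ along the corresponding stratum. Put $\operatorname{ord}_0=0$. Finitely many conditions $\operatorname{ord}_x\ge c_x$ define an ideal $\mathfrak a$ on $f^{-1}(Y^\circ)$. These ideals are monomial, so there are countably many of them.

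By generic base change and Serre's theorem, a very general $y_0\in Y^\circ$ has the following property. For all $\mathfrak a$ and all divisible $m$, each section of $mB\otimes\mathfrak a$ on $F_{y_0}$ extends to a section of $mB+m'A$ on $W$ that lies in $\mathfrak a$, for some $m'$.

Fix such a $y_0$. We will construct $\xi_\epsilon$ so that
$$\liminf_{\epsilon\to0}\mathcal D_{\epsilon,y}(\xi_\epsilon)\ge\mathcal D(y_0)-\delta^2\quad\text{for almost every }y.\tag{4.5}$$
This suffices. Indeed, since $\delta$ is arbitrary, (4.5) gives $\mathcal D\ge\mathcal D(y_0)$ almost everywhere. So $\mathcal D$ is almost everywhere equal to its supremum over very general points, and we can take $y_0$ to realize this value.

*Step 1: approximation on one fiber.* We use Demailly's approximation, in a way related to its use in [Li]. Choose $\epsilon_i=1/L_i\to0$, constants $c_i\to c_\infty$, and functions $v_i$ with $\sup v_i=0$, so that $\mathcal D_{\epsilon_i,y_0}(c_i+v_i)\to\mathcal D(y_0)$. By (4.2), we can assume that the functions $h_{\epsilon_i}$ associated to the $v_i$ converge to a Lipschitz function $h_0\le0$, with $h_0(0)=0$.

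Let $\Pi\subset\Sigma$ consist of $0$ and finitely many interior points of the cones. For $s\in H^0(F_{y_0},mB)$, put
$$\alpha(s)=\min_{x\in\Pi}\big(\operatorname{ord}_xs+mh_0(x)\big).$$
Choose a basis $\{s_j\}$ compatible with this filtration, and put $\alpha_j=\alpha(s_j)\le0$. We claim that
$$v_i\le\frac{\epsilon_i}m\log\sum_j|s_j|^2e^{\alpha_jL_i}+\frac{C_\Pi}m+o(1)\quad\text{uniformly on }F_{y_0},\tag{4.6}$$
with $C_\Pi$ independent of $m$.

By the Ohsawa–Takegoshi theorem [De], there are $m_0$ and $C$, depending only on $(F_{y_0},\omega_B)$, with the following property. For divisible $m>m_0$ and any point $z$, there is a section $s$ of $mB$ with
$$|s(z)|^2=e^{(m-m_0)L_iv_i(z)},\qquad\int|s|^2e^{-(m-m_0)L_iv_i}\omega_B^d\le C.$$
For $x\in\Pi$, we have $v_i\le h_0(x)+o(1)$ on $\mathcal N_Z(L_ix)$. Let $s_{\mathbf a}(w)$ be the normal Taylor coefficient of $s$, of multi-index $\mathbf a$, at a point $w\in Z$. The Cauchy estimates give
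$$|s_{\mathbf a}(w)|^2\le\exp\big[L_i\big(\langle x,\mathbf a\rangle+mh_0(x)+C_\Pi+o(1)\big)\big].$$

Write $s=\sum a_js_j$. The linear functional $a_j$ vanishes on the subspace $\{\alpha>\alpha_j\}$. This subspace is the common kernel of those functionals $s_{\mathbf a}(w)$ for which $\langle x,\mathbf a\rangle+mh_0(x)\le\alpha_j$ for some $x\in\Pi$. So $a_j$ is a fixed finite combination of them, and $|a_j|^2\le e^{L_i(\alpha_j+C_\Pi+o(1))}$. Evaluating $s$ at $z$ and using $v_i\le(1-m_0/m)v_i$ proves (4.6).

*Step 2: extension.* Extend the $s_j$ to sections $\tilde s_j$ of $mB+m'A$ with $\operatorname{ord}_x\tilde s_j\ge\alpha_j-mh_0(x)$ for $x\in\Pi$. Adjoin a basepoint-free collection of sections, with weights $\alpha_j=m\min_\Pi h_0$. Put
$$\xi_\epsilon=c_\infty+\frac\epsilon m\log\sum_j|\tilde s_j|^2e^{\alpha_j/\epsilon},\qquad h(x)=c_\infty+\frac1m\max_j(\alpha_j-\operatorname{ord}_x\tilde s_j).$$
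The functions $\xi_\epsilon$ are uniformly bounded and have the required positivity. Restriction to a general fiber does not change the orders $\operatorname{ord}_x\tilde s_j$. So (4.3) gives $\xi_\epsilon-h\circ x_\epsilon\to0$ in measure on such a fiber.

The function $h$ is nonincreasing in each coordinate, and $h\le c_\infty+h_0$ on $\Pi$. If $\Pi$ is a sufficiently fine grid in $\{\ell<R\}$, it follows that for all $m$,
$$\int e^{\beta h}G\,dm_0\le\int e^{\beta(c_\infty+h_0)}G\,dm_0+\frac{\beta\delta^2}2.\tag{4.7}$$
Fix such a $\Pi$, and then take $m$ large.

*Step 3: the energy is constant.* The function $L\mapsto L\,\mathcal E_{1/L,y}(\xi_{1/L})$ is the energy along a subgeodesic, so it is convex. Hence $e(y)=\lim_\epsilon\mathcal E_{\epsilon,y}(\xi_\epsilon)$ exists for every $y\in Y^\circ$.

The fiber integration formula for the energy gives
$$dd^c_y\,\mathcal E_{\epsilon,y}(\xi_\epsilon)\ge-\frac\epsilon{d+1}f_*(\omega_B+C_\delta\omega_Y)^{d+1}.$$
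So the upper semicontinuous regularization of $e$ is a bounded psh function on $Y^\circ$, equal to $e$ almost everywhere. It extends to a resolution of $Y$, and is therefore constant. Thus $e(y)\ge e(y_0)$ for almost every $y$.

By (4.6), we have $e(y_0)\ge\limsup_i\mathcal E_{\epsilon_i,y_0}(c_i+v_i)-\delta^2/2$. Together with (4.1), (4.3) and (4.7), this proves (4.5). ∎

We record two consequences of (4.4). Testing it with $\xi_\epsilon\pm\delta$ gives
$$\int e^{\beta h}G\,dm_0=\int_{F_y}\omega_B^d+O(\delta).\tag{4.8}$$
Next, let $v_\epsilon$ be $\epsilon\omega_B$-psh on $F_y$, with $\xi_\epsilon\le v_\epsilon\le M$. Test (4.4) with $(1-\delta)\xi_\epsilon+\delta v_\epsilon$. By concavity, the energy increases by at least $\delta(1-\delta)^d\int(v_\epsilon-\xi_\epsilon)\mathrm{MA}_y(\xi_\epsilon)$. So for almost every $y$,
$$\limsup_{\epsilon\to0}\int_{F_y}(v_\epsilon-\xi_\epsilon)\big(\mathrm{MA}_y(\xi_\epsilon)-e^{\beta\xi_\epsilon}G\,m_{\epsilon,y}\big)\le C\delta.\tag{4.9}$$
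For $\delta\le\frac12$, the constant $C$ depends only on $M,\beta,d$ and $G$. This is because $(v-\xi)e^{\beta\xi}$ and $(v-\xi)^2e^{\beta(v+\xi)/2}$ are bounded on $\{\xi\le v\le M\}$.

### 4.3. The splitting

Fix a rational $\Lambda>0$, and $\beta,\tau>0$ with $\beta\tau\ge1$. Call a family $v_\epsilon$ *admissible* if each $v_\epsilon$ is bounded and $(\tau_\epsilon\omega_Y+\Lambda\epsilon\theta)$-psh on $W$, where $\tau_\epsilon\to\tau$. Put
$$\mathrm{MA}(v_\epsilon)=\epsilon^{-d}(\tau_\epsilon\omega_Y+\Lambda\epsilon\theta+dd^cv_\epsilon)^n.$$
Its total mass tends to $\mathcal V=\binom nd\tau^\kappa\Lambda^d\int_Y\omega_Y^\kappa\int_{F_y}\theta^d>0$. We call these measures *tight* if $\mathrm{MA}(v_\epsilon)\le Cm_\epsilon$ and if $\limsup_\epsilon\mathrm{MA}(v_\epsilon)(W-f^{-1}(Q))$ tends to zero as $Q$ exhausts $Y^\circ$.

Let $G=1_{\{\ell<r\}}G_0$, where $0<r\le\infty$ and $G_0$ is positive and continuous.

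**Proposition 4.2.** *Let $v_\epsilon$ be admissible, with*
$$\mathrm{MA}(v_\epsilon)=e^{\beta v_\epsilon}g_\epsilon m_\epsilon,\qquad g_\epsilon\approx e^{(1-\beta\tau)\phi}G.$$
*If $g_\epsilon\le C$ then these measures are tight. Whenever they are tight, there is a Lipschitz function $h$ on $\Sigma$ with the following properties.*

(i) *$v_\epsilon\approx\tau\phi+h$ on $\{\ell<r\}$, and $v_\epsilon\to\tau\phi+h(0)$ in $L^1(W)$.*

(ii) *Suppose that $w_\epsilon$ is admissible, and that for some $Q$ and some $g'_\epsilon\ge0$,*
$$\mathrm{MA}(w_\epsilon)\ge e^{\beta w_\epsilon}g'_\epsilon m_\epsilon,\qquad g'_\epsilon\succeq e^{(1-\beta\tau)\phi_Q}G\ \text{ over }Q.\tag{4.10}$$
*Then $w_\epsilon\le C$, and $w_\epsilon\preceq\tau\phi_Q+h$ over $Q$ on $\{\ell<r\}$. Moreover, $(w_\epsilon-\tau\phi_Q-h(0))_+\to0$ in $L^1(f^{-1}(Q))$.*

Here $L^1$ refers to a smooth volume form.

*Proof. Step 1: an upper bound.* Let $w_\epsilon$ satisfy (4.10). By compactness of quasi-psh functions, $\sup_{F_y}w_\epsilon\ge\sup_Ww_\epsilon-C$ for at least half of the points $y\in Q$. By (4.2) and (4.3), the mass of $\mathrm{MA}(w_\epsilon)$ is then at least $ce^{\beta\sup w_\epsilon}$. Hence $w_\epsilon\le C$.

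Since $\phi\le\phi_Q$ and $\beta\tau\ge1$, the family $v_\epsilon$ satisfies (4.10) for every $Q$. So $v_\epsilon\le C$ too.

*Step 2: tightness.* Suppose that $g_\epsilon\le C$. Then $\mathrm{MA}(v_\epsilon)\le Cm_\epsilon$. On $\{v_\epsilon\le\tau_\epsilon\phi_0+M\}$ we have $\mathrm{MA}(v_\epsilon)\le C_Me^{3\phi_0/4}m_\epsilon$. This part is tight by (3.3).

For the rest, put $\Theta=\tau_\epsilon\omega_Y+C\epsilon\omega_W$, where $C\omega_W\ge\Lambda\theta$. The bounded function $\max(v_\epsilon,\tau_\epsilon\phi_0+M)$ has total mass $\int\Theta^n$. Hence
$$\epsilon^d\int_{\{v_\epsilon>\tau_\epsilon\phi_0+M\}}\mathrm{MA}(v_\epsilon)\le\int_W\Theta^n-\int_{\{\tau_\epsilon\phi_0+M>\sup v_\epsilon\}}(\Theta+\tau_\epsilon dd^c\phi_0)^n.$$
The last measure dominates $\binom nd\tau_\epsilon^\kappa(\omega_Y+dd^c\phi_0)^\kappa\wedge(C\epsilon\omega_W)^d$, whose mass is $\int\Theta^n-O(\epsilon^{d+1})$. So the right-hand side, divided by $\epsilon^d$, tends to zero as $\epsilon\to0$ and then $M\to\infty$.

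*Step 3: comparison with the model.* Fix a finite $R\le r$ and put $G^R=1_{\{\ell<R\}}G$. Apply Proposition 4.1 to $G^R/(\binom nd\tau^\kappa)$, with a small rational $\delta$ and
$$\omega_B=\Lambda(\theta+\epsilon_0^{-1}\omega_Y)+\delta\omega_W.$$
We obtain $\xi_\epsilon$ and $h^{R,\delta}$. By (4.2), the Lipschitz constant of $h^{R,\delta}$ is bounded independently of $R$ and $\delta$. By (4.8), along a sequence $\delta\to0$ these functions converge to some $h^R$, with
$$\int_Ye^\phi d\nu\cdot\int_\Sigma e^{\beta h^R}G^R\,dm_0=\mathcal V.\tag{4.11}$$

Let $w_\epsilon$ satisfy (4.10). Put $\hat w_\epsilon=\tau_\epsilon\phi_Q+\xi_\epsilon$ and $\Theta=\tau_\epsilon\omega_Y+\epsilon(\omega_B+C_\delta\omega_Y)$. Both $w_\epsilon$ and $\hat w_\epsilon$ are $\Theta$-psh. Integrating the comparison principle on $\{w_\epsilon>\hat w_\epsilon+s\}$ over $s>0$ gives
$$\int(w_\epsilon-\hat w_\epsilon)_+\mathrm{MA}(w_\epsilon)\le\epsilon^{-d}\int(w_\epsilon-\hat w_\epsilon)_+(\Theta+dd^c\hat w_\epsilon)^n.$$
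By the binomial expansion, up to a measure of mass $O_\delta(\epsilon)$,
$$\epsilon^{-d}(\Theta+dd^c\hat w_\epsilon)^n=\tbinom nd\tau_\epsilon^\kappa\int_Q\mathrm{MA}_y(\xi_\epsilon)\,e^{\phi_Q(y)}d\nu(y).$$
On $F_y$, apply (4.9) to $\max(w_\epsilon-\tau_\epsilon\phi_Q(y),\xi_\epsilon)$. This function is bounded above independently of $\delta$, by Step 1 and the bound on $h^{R,\delta}(0)$. Fatou's lemma and (4.10) give
$$\limsup_{\epsilon\to0}\int_{f^{-1}(Q)}(w_\epsilon-\hat w_\epsilon)_+\big(e^{\beta w_\epsilon}-e^{\beta\hat w_\epsilon}\big)e^{(1-\beta\tau)\phi_Q}G^R\,dm_\epsilon\le C\delta.$$
The integrand is nonnegative. Letting $\delta\to0$ yields
$$w_\epsilon\preceq\tau\phi_Q+h^R\quad\text{over }Q,\text{ on }\{\ell<R\}.\tag{4.12}$$

*Step 4: equality.* Apply (4.12) to $v_\epsilon$ and let $Q$ increase. We find that
$$e^{\beta v_\epsilon}g_\epsilon\preceq e^{\phi+\beta h^R}G\quad\text{on }\{\ell<R\}.$$
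By (4.11), the right-hand side has total integral $\mathcal V$ there. The left-hand side is bounded. By tightness, its integral over $f^{-1}(Q)\cap\{\ell<R\}$ is at least $\mathcal V-\eta-o(1)$, where $\eta\to0$ as $Q$ increases and $R\to r$. So on this set the two sides differ by at most $\eta+o(1)$ in $L^1(m_\epsilon)$.

This bounds $h^R(0)$ from below as $R\to r$, and (4.11) bounds it from above. Let $h$ be a locally uniform subsequential limit of the $h^R$. We obtain the relations $\approx$ and $\preceq$ in (i) and (ii).

Finally, an $L^1$ limit of an admissible family is $\tau\omega_Y$-psh, so it is the pullback of a function $w$ on $Y$. The fiberwise suprema converge to $w$ in $L^1_{\rm loc}(Y^\circ)$. By (4.2) and (4.3), the family is $\succeq w-C|x|$ and $\preceq w$. Restricting to small $x$ gives the assertions about $L^1$. ∎

## 5. Cheng–Yau metrics

In this section we prove Theorem 1.4. We first obtain a sharp upper bound for $\psi_L$. We then squeeze $\psi_L$ between solutions of compact problems. Put $\epsilon=1/L$ and $\mu_\epsilon=\epsilon^{d+k}\mu$.

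**Proposition 5.1.** *For each $r_0<1$ there is a $C$ such that for large $L$,*
$$u_L:=\psi_L-\log\mu_\epsilon-\sqrt\epsilon\,\varrho\le C\quad\text{on }\{\epsilon\rho'\le r_0\}.$$

*Proof.* Off a set of codimension two, $X'\dashrightarrow\overline X$ is an open embedding and $\mu$ is locally comparable to $\mu_D$. By (3.2) and normality, $u_L$ extends to a $(1+\sqrt\epsilon)\omega_Y$-psh function on $\{\rho'<L\}\subset X'$. Fix $r_*$ with $\max(r_0,\frac12)<r_*<1$. For $r\in[\frac12,r_*]$, put
$$M(r)=\max\Big(1,\sup_{\{\epsilon\rho'\le r\}}u_L\Big).$$

Apply Proposition B.2, taking $\mathcal B$ to contain the following sets:

- the set of codimension two just mentioned;
- the image of the exceptional locus of $q$;
- the singular locus of $D'\cup f^{-1}(Y-Y^\circ)$;
- the components of $f^{-1}(Y-Y^\circ)$ that are not in $D'$.

On the resulting compact set $\mathcal Q$, inequality (2.1) gives $u_L\le C\log L-\sqrt\epsilon\,\varrho$. Hence $M(r)\le C\log L$.

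Near a vertical component of $D'$, the points of $\mathcal Q$ with $\rho'\ge rL-C$ have $\varrho\ge cL$. So $u_L<0$ at these points. Consequently, if $M(r)$ is large, there is a point $z$ over a fixed compact subset of $Y^\circ$ with $u_L(z)\ge M(r)-C$. It is of one of two kinds:

- $z$ lies in a fixed compact set disjoint from $q^*H'$;
- $|\rho'(z)-rL|\le C$, and $z$ is near one $S_i$ and a definite distance from the other components of $q^*H'$.

Choose $r$ to maximize $(r_*-r)M(r)$, and put $M=M(r)$. It suffices to bound $M$ when this maximum is at least $1$. In that case,
$$M(r+s)\le M+2sM^2\quad\text{for }0\le s\le\frac1{2M}.\tag{5.1}$$
Put $\Lambda=8M^2=O(\log^2L)$ and $v=\max(u_L,\Lambda(\epsilon\rho'-r))$. By (5.1), the second entry is the larger one near $\epsilon\rho'=r+\frac1{2M}$. We use it to extend $v$ beyond this level.

Then $\tilde v=v-\Lambda\epsilon\rho'$ is a bounded $((1+\sqrt\epsilon)\omega_Y+\Lambda\epsilon\theta)$-psh function on $W$. Its total mass is $O((\Lambda\epsilon)^d)$. Using the equation for $\psi_L$, we get
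$$\int_{\{v>\Lambda(\epsilon\rho'-r)\}}e^{v}\epsilon^k\,d\mu\le C\Lambda^d.\tag{5.2}$$

Take a polydisc of fixed size about $z$. In the second case, use the logarithm of a defining function of $S_i$ as one coordinate. By (5.1), we have $u_L\le M+1$ on this polydisc. The mean value inequality gives a set of points $y$, of definite measure, for which $F_y$ contains a point $z_y$ of the polydisc with $u_L(z_y)\ge M-C$.

Let $Z_1$ be $F_y$ in the first case, and the nearby component of $S_i\cap F_y$ in the second. Accordingly, let $t^0$ be $0$ or $-\log|\sigma_i(z_y)|^2$. Choose a minimal stratum $Z\subset Z_1$, and extend $t^0$ by zeros to a vector of length $k$.

Consider the unit shells about $Z$ at positions $t\ge t^0$ with $|t-t^0|\le L/\Lambda$. There are at least $c(L/\Lambda)^k$ disjoint ones. By Proposition B.1, each has a subset of definite $\mu_y$-measure on which
$$\tilde v\ge\tilde v(z_y)-C,\qquad|\rho'-\rho'(z)|\le CL/\Lambda.$$
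On this subset, $v\ge M-C$ and $\Lambda(\epsilon\rho'-r)\le C$. For large $M$, inequality (5.2) now gives $e^M\le C\Lambda^{d+k}\le CM^{2(d+k)}$. This bounds $M$. ∎

*Proof of Theorem 1.4.* For an integer $\Lambda\ge1$, use (F1) to solve
$$(\omega_Y+\Lambda\epsilon\theta+dd^cv_\epsilon)^n=1_{\{\rho<L\}}e^{v_\epsilon+\Lambda\epsilon\rho'}\mu_\epsilon.$$
Proposition 4.2 applies with $\beta=\tau=1$ and $G=1_{\{\ell<1\}}e^{(\Lambda+1)\ell}$, because $g_\epsilon\le e^{\Lambda+1}$ for small $\epsilon$. So $v_\epsilon\to\phi+c_\Lambda$ in $L^1$, for a constant $c_\Lambda$. Since $\psi_L$ dominates subsolutions,
$$\psi_L\ge\log\mu_\epsilon+\Lambda\epsilon\rho'+v_\epsilon.\tag{5.3}$$

For the opposite inequality, fix $Q$ and $\delta>0$. Put $L'=(1+3\delta)L$ and $u=\psi_{L'}-\log\mu_\epsilon-\sqrt\epsilon\,\varrho$. By Proposition 5.1, we have $u\le M$ on $\{\epsilon\rho'\le1+2\delta\}$. Hence
$$w_\epsilon=\max\big(u-\Lambda\epsilon\rho',\ M-\Lambda(1+\delta)\big),$$
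extended by its second entry, is admissible.

Inequality (5.3), for $L'$ and $\Lambda=1$, shows that $u\succeq-C_Q$ over $Q$ on $\{\ell<1\}$. Suppose that $\Lambda\delta>M+C_Q+1$. Then in this region the first entry of $w_\epsilon$ is strictly larger, off a set of $m_\epsilon$-measure $o(1)$. Thus $w_\epsilon$ satisfies (4.10).

By (5.3) and Proposition 4.2(ii), the psh weights $\psi_L+(d+k)\log L$ are relatively compact in $L^1_{\rm loc}(X)$. Every limit $\psi$ satisfies
$$c_\Lambda\le\psi-\psi_{\rm can}\le c_\Lambda+\phi_Q-\phi+(d+k)\log(1+3\delta)$$
almost everywhere over $Q$. The first inequality holds for all $\Lambda$, and the second for all large $\Lambda$. Let $Q$ increase and $\delta\to0$. We get $\psi=\psi_{\rm can}+\sup_\Lambda c_\Lambda$. ∎

## 6. Conical Kähler–Ricci flows

In this section we first construct complete flows on every affine variety. We then compare a conical flow with Cheng–Yau metrics and prove Theorem 1.2.

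**Proposition 6.1.** *Let $\omega_E$ be the induced Euclidean metric on $X$. Any Kähler metric $\omega_0\ge c\,\omega_E$, with $c>0$, is the initial metric of a complete flow.*

Related existence results appear in [PC].

*Proof.* On $U_L$, put $\omega_{0,L}=\omega_0+\delta_Ldd^c\psi_L$. Choose $\delta_L>0$ so small that $\omega_{0,L}\to\omega_0$ smoothly on compact sets. Each $\omega_{0,L}$ is complete with bounded geometry [CY].

The function $F=\psi_L-\log\omega_{0,L}^n$ is bounded with all its derivatives. For each $T$, the form
$$\omega_{0,L}-T\operatorname{Ric}(\omega_{0,L})+T\,dd^cF=\omega_{0,L}+T\,dd^c\psi_L$$
is biLipschitz to $\omega_{0,L}$. By the existence criterion of [LZ1], recalled in [LZ2, Section 2], the flow from $\omega_{0,L}$ is immortal. It has bounded curvature on finite time intervals. The parabolic Schwarz lemma for the inclusion in $\mathbb C^N$ gives $\operatorname{tr}_{\omega(t)}\omega_E\le n/c$.

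Put $u=\Phi-t\log\omega_{0,L}^n$. Fix a small coordinate ball and a finite time interval. Proposition 2.1(iii) gives $u\le C$ there, uniformly in $L$. The maximum principle then gives $u\le C|z|^2+Ct$. At the center, Proposition 2.1(i) gives $\dot u\le u/t+n\le C$.

So the flows are locally uniformly biLipschitz to $\omega_0$. By the local estimates of [SW] and [LZ2, Appendix A], a subsequence converges smoothly on $X\times[0,\infty)$. The limit dominates $\frac cn\omega_E$, so it is complete. ∎

**Proposition 6.2.** *Let $\omega(t)$ be a complete flow whose initial metric has growth $e^{ar}$, and put $L=\frac1a\log t$. For each small $\delta>0$, uniformly on compact sets as $t\to\infty$,*
$$\psi_{(1+4\delta)L}-o(1)\le\Psi(t)\le\psi_{L/(1+2\delta)}+o(1).$$

*Proof.* The upper bound is Proposition 2.1(iii), since $\sup_{U_{L/(1+2\delta)}}P_+\le t^{(1+\delta)/(1+2\delta)}$.

For the lower bound, put $s=(t\log t)^{-1}$, $L_1=L/(1-2\delta)$ and $L_2=(1+4\delta)L$. By (2.2), we have $(dd^c\psi_*)^n\ge e^{\psi_*-C_1(1+\rho)}$. So the weight
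$$w=\psi_*-C_1(1+L_1)+C_2(\rho-L_1)$$
satisfies $(dd^cw)^n\ge e^{w-(C_1+C_2)(\rho-L_1)}$.

We have $P_-\ge0$, and $sP_-\ge e^{a\delta\rho}/\log t$ when $\rho\ge L_1$. Hence $(dd^cw)^n\ge e^{w-sP_-}$ for large $t$. If $C_2=C_2(\delta)$ is large, then (2.1) and (2.2) give $w>\psi_{L_2}$ near $\{\rho=L_2-2\}$.

Let $u=\max(w,\psi_{L_2})$ on $U_{L_2-2}$ and $u=w$ elsewhere. Proposition 2.1(ii) applies to $u-sP_-$, and gives $\Psi(t)\ge u-sP_--n/\log t$. ∎

*Proof of Theorem 1.2.* Part (a) follows from Theorem 1.4 and Proposition 6.2, on letting $\delta\to0$.

For (b), note that $\lambda>0$ by Subsection 3.1. Choose a psh weight $\hat\psi\not\equiv-\infty$ with $\hat\psi\le\log\mu_D+\lambda\rho$. By (2.2), for fixed $\delta$ and large $L$ the weight
$$(1-\delta)\hat\psi+\delta\psi_*-(\lambda+C\delta)L$$
is a subsolution on $U_L$. Let $-b_tL$ be the maximum of $\Psi(t)-\log\mu_D$ on a fixed large compact set. Proposition 6.2 and (2.1) give $-o(1)\le b_t\le\lambda+o(1)$.

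Put $L_0=L/(1+2\delta)$. The weight $u_t=\Psi(t)+P_+/t$ is psh. By Proposition 2.1(iii) and (2.1), it is at most $\log\mu_D+C$ on $U_{L_0-1}$.

Consider a chart $(\Delta^*)^j\times\Delta^{n-j}$ at $D$, and write $u_t$ in a logarithmic frame. Its supremum over $\{|z_i|^2=e^{-x_i}\}\times\Delta^{n-j}$ is convex in $x$. Interpolating along rays from $x=0$ gives
$$u_t+b_tL\le\log\mu_D+(1+2\delta)b_t\rho+C\quad\text{on }U_{L_0-C}.$$

So any sequence of times has a subsequence along which $b_t\to b$ and $\Psi(t)+b_tL$ converges in $L^1_{\rm loc}$. Since $\delta$ is arbitrary, the limit defines a psh metric on $K_{\overline X}+D+bH$. Hence $b\ge\lambda$, and so $b=\lambda$. This proves (b). ∎

## 7. Bulging Kähler–Ricci flows

For bulging growth, the comparison with a single Cheng–Yau metric is not precise enough. We instead use the implicit time discretization of the flow, known as the Ricci iteration [Ru]. In Subsection 7.1 we apply Proposition 4.2 at each step. In Subsection 7.2 we compare the iteration with the flow and prove Theorem 1.3.

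### 7.1. The iteration

Fix a small $\delta>0$ and large integers $J$ and $\Lambda$. Put $\tau_j=j/J$ and $\Lambda_j=\Lambda+1-\tau_j$. Let $\chi_\Lambda(r)$ equal $r^a$ until its slope reaches $\Lambda_0$, and be affine afterwards.

Put $u_0=\chi_\Lambda(\epsilon\rho)$ and $v_0=u_0-\Lambda_0\epsilon\rho'$. For $1\le j\le J$, use (F1) to solve
$$(dd^cu_j)^n=e^{J(u_j-u_{j-1})},\qquad u_j=\tau_j\log\mu_\epsilon+\Lambda_j\epsilon\rho'+v_j,\tag{7.1}$$
with $v_j$ bounded. Equivalently,
$$\mathrm{MA}(v_j)=e^{J(v_j-v_{j-1})-\sqrt\epsilon(\rho'-\rho)}m_\epsilon.$$

**Proposition 7.1.** *Proposition 4.2 applies to each $v_j$, with $\beta=J$, $\tau=\tau_j$ and $r=\infty$. So $v_j\approx\tau_j\phi+h_j$ for Lipschitz functions $h_j$. Moreover, given $Q$, there is a $C_1$ such that for all large $\Lambda$,*
$$v_j+\Lambda_j\epsilon\rho'\succeq(1-2\delta)\chi_\Lambda(\ell)-C_1\quad\text{over }Q.\tag{7.2}$$

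*Proof.* Put $h_0=\chi_\Lambda(\ell)-\Lambda_0\ell$. We argue by induction, with $G=e^{-Jh_{j-1}}$. Only tightness needs to be checked. For $j=1$, the density $g_\epsilon$ is bounded.

The function $w=\frac12(v_{j+1}+v_{j-1})$ is psh for the same form as $v_j$, and
$$\mathrm{MA}(w)\ge2^{-n}\mathrm{MA}(v_{j+1})=2^{-n}e^{2J(w-v_j)}\mathrm{MA}(v_j).$$
By (F1), we get $e^{2J(w-v_j)}\le2^n$. Thus $\mathrm{MA}(v_{j+1})\le2^n\mathrm{MA}(v_j)$, and tightness follows.

For (7.2), solve $(dd^cu^*)^n=e^{u^*-2\epsilon\rho}$ with $u^*=\log\mu_\epsilon+\epsilon\rho'+v^*$ and $v^*$ bounded. Proposition 4.2 gives $v^*\succeq-C(1+\ell)$ over $Q$.

Choose $C'$, independent of large $\Lambda$, so that $\delta u_0+C'\ge2\epsilon\rho+n\log J$. Then the weights
$$(1-\delta\tau_j)u_0+\tau_j(u^*-C')$$
are subsolutions of the iteration (7.1). When $\delta\Lambda\ge2$, they are bounded above by $\tau_j\log\mu_\epsilon+\Lambda_j\epsilon\rho'$ plus a constant. By (F1) and induction, they lie below $u_j$. Finally, $\delta\chi_\Lambda(\ell)\ge C(1+\ell)-C_1$ for all large $\Lambda$. This gives (7.2). ∎

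### 7.2. Comparison with the flow

Put
$$\Xi(t)=\Psi(t)-n+(d+k)\log\chi^{-1}(t)-\psi_{\rm can},\qquad c_*=h_J(0).$$
We must show that $\Xi(t)$ converges to a constant. Below, $\eta$ denotes a quantity of the form $C(\delta+J^{-1}\log J)$, with $C$ depending only on $n$ and $a$.

For any $b>0$, apply Proposition 2.1(ii) with $s=1/t$ and $\psi=\psi_*+b\rho-C_{b,t}-P_-/t$. By (2.2), we can take $C_{b,t}=C_b(1+t^{1/(a-1)})$. We get
$$\Psi(t)+P_-/t\ge\psi_*+b\rho-C_{b,t}-n.\tag{7.3}$$

*The lower bound.* Put $L=1/\epsilon$, $T=\chi((1-\delta)L)$ and
$$\varphi(\tau)=\frac{P_-+\Phi(T\tau)}T-n\tau\log T.$$
Then $\varphi(0)\ge u_0$, $dd^c\varphi\le\omega/T$ and $\dot\varphi=\log(\omega/T)^n$. By Proposition 2.1(i),
$$\dot\varphi(\tau_j)\le J\big(\varphi(\tau_j)-\varphi(\tau_{j-1})\big)+\frac nj.$$
By (7.3), the function $u_j-\varphi(\tau_j)$ attains its maximum on $X$. Applying (F2) at the maximum gives, inductively,
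$$u_j\le\varphi(\tau_j)+\frac nJ\sum_{i\le j}\frac1i.$$
Take $j=J$ and use Proposition 4.2(i). We obtain
$$\Xi(t)\ge c_*-\eta-o(1),\tag{7.4}$$
where the last term tends to zero in $L^1_{\rm loc}$.

*The upper bound.* Now put $T=\chi((1+\delta)L)/(1-3\delta)$, and define $\varphi$ with $P_+$ in place of $P_-$. Then $\varphi(0)\le(1-3\delta)(\epsilon\rho)^a$ and $dd^c\varphi\ge\omega/T$. Put $\bar\varphi_0=\varphi(0)$ and
$$\bar\varphi_j=\int_0^\infty\varphi(\tau)\gamma_j(\tau)\,d\tau,\qquad\gamma_j(\tau)=\frac{J^j\tau^{j-1}e^{-J\tau}}{(j-1)!}.$$
By (7.3) and Proposition 2.1(i), the integrals converge locally uniformly. Each $\bar\varphi_j$ is a psh weight on $\tau_jK_X$. The concavity of $\log\det$ and an integration by parts give
$$(dd^c\bar\varphi_j)^n\ge\exp\int_0^\infty\dot\varphi\,\gamma_j\,d\tau=e^{J(\bar\varphi_j-\bar\varphi_{j-1})}.\tag{7.5}$$

Fix $b>1$ with $(1-3\delta)b^a<1-2\delta$. For $R\ge1$, combine Proposition 2.1(iii) on $U_{bRL}$ with Proposition 5.1. This gives
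$$\bar\varphi_j-\tau_j\log\mu_\epsilon-\sqrt\epsilon\,\varrho\le(1-3\delta)b^aR^a+C\quad\text{on }\{\epsilon\rho'\le R\},$$
with $C$ independent of $R$. Given $Q$, choose $R$ so that the right-hand side is less than $(1-2\delta)R^a-C_1-2$. Then choose $\Lambda\ge aR^{a-1}$ large enough for (7.2).

Put $w_0=v_0$. For $j\ge1$, define $w_j$ by
$$w_j+\Lambda_j\epsilon\rho'=\max\Big\{\bar\varphi_j-\tau_j\log\mu_\epsilon-\sqrt\epsilon\,\varrho,\ \ v_j+\Lambda_j\epsilon\rho',\ \ (1-2\delta)\chi_\Lambda(\epsilon\rho')-C_1-1\Big\},$$
where the first entry is omitted on $\{\epsilon\rho'\ge R\}$. The third entry exceeds the first near $\epsilon\rho'=R$. So $w_j$ is admissible, for the form $(\tau_j+\sqrt\epsilon)\omega_Y+\Lambda_j\epsilon\theta$.

By (7.2), over $Q$ the third entry is maximal only on a set of $m_\epsilon$-measure $o(1)$. Note also that $\bar\varphi_0\le u_0$ on $\{\epsilon\rho'\le R\}$. So off that set, (7.1) and (7.5) give
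$$\mathrm{MA}(w_j)\ge e^{J(w_j-w_{j-1})-\sqrt\epsilon(\rho'-\rho)}m_\epsilon.$$
Proposition 4.2(ii) now gives $w_j\preceq\tau_j\phi_Q+h_j$ over $Q$, by induction. For $j=J$, its last assertion yields
$$\int_0^\infty\Xi(T\tau)\,\tau\gamma_J(\tau)\,d\tau\le c_*+\phi_Q-\phi+\eta+o(1)\quad\text{over }Q.\tag{7.6}$$
Again the last term tends to zero in $L^1_{\rm loc}$.

*Proof of Theorem 1.3.* Let $\Omega\subset X$ be a compact set of positive measure. Assume that it lies in the locus where all the birational maps are isomorphisms, and over one of the sets $Q$. Let $\bar\Xi(t)$ be the mean of $\Xi(t)$ over $\Omega$. By Proposition 2.1(i), the function $\bar\Xi(t)-\frac{d+k}a\log t$ is nonincreasing.

Given $\delta$, take $J$ so large that $J^{-1}\log J<\delta$ and $\int|\log\tau|\,\tau\gamma_J\,d\tau<\delta^2$. Take $Q$ so large that $\phi_Q-\phi$ has mean less than $\delta$ on $\Omega$. Then choose $R$ and $\Lambda$ as above.

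Average (7.6) over $\Omega$. For $\tau\le1+\delta$, use monotonicity to bound $\bar\Xi(T\tau)$ from below in terms of $\bar\Xi((1+\delta)T)$. For $\tau\ge1+\delta$, use (7.4). We obtain
$$\limsup_{t\to\infty}\bar\Xi(t)\le c_*+C\delta.$$
With (7.4), this shows that the mean of $|\Xi(t)-c_*|$ over $\Omega$ is at most $C\delta$ for all large $t$. Since $\delta$ is arbitrary, $\Xi(t)$ converges in $L^1(\Omega)$ to a constant.

The sets $\Omega$ exhaust $X$ up to a null set. The weights $\Xi(t)+\psi_{\rm can}$ are $\omega_0/t$-psh. They are locally bounded above, by Proposition 2.1(iii) and Theorem 1.4. So the convergence holds in $L^1_{\rm loc}(X)$. ∎

## Appendix A. Complete flows without curvature bounds

In this appendix we prove Proposition 2.1 and Theorem 1.5. Put $\Box=\partial_t-\operatorname{tr}_\omega dd^c$. The first lemma is the localization argument of B.-L. Chen [ChB].

**Lemma A.1.** *Along a complete flow, let $v:X\times[0,T]\to[-\infty,\infty)$ be upper semicontinuous. Suppose that $\Box v\le-ce^{v/b}$ in the viscosity sense, where $b,c>0$. Then $e^{v/b}\le b/(ct)$.*

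*Proof.* The function $w=e^{v/b}$ satisfies $\Box w\le-\frac cbw^2$. Let $d_t$ be the distance from a fixed point. By [Pe, Lemma 8.3], we have $\Box d_t\ge-C_0$ in the barrier sense outside the unit ball. Here $C_0$ depends only on the curvature in the unit balls for $t\le T$.

Let $\zeta$ be a standard nonincreasing cutoff function of $(d_t+C_0t)/R$. For large $R$, we have $\Box\zeta\le C/R^2$ and $|\nabla\zeta|^2/\zeta\le C/R^2$. By completeness, $t\zeta w$ attains its maximum. At a positive maximum,
$$0\le\zeta w-\tfrac cb\,t\zeta w^2+CtwR^{-2}.$$
Hence $t\zeta w\le\frac bc(1+CTR^{-2})$. Let $R\to\infty$. ∎

*Proof of Proposition 2.1.* The function $\ddot\Phi$ is minus the scalar curvature, so $\Box\ddot\Phi\le-\ddot\Phi^2/n$. The proof of Lemma A.1 gives $\ddot\Phi\le n/t$. This is (i). It also gives $t\dot\Phi\le\Phi+nt$.

For (ii), consider the function $v=\psi-s\Phi-(1-st)\dot\Phi-nst$. It satisfies $v\le\psi-\dot\Phi$. By (F2) and the arithmetic-geometric mean inequality,
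$$\Box v=-\operatorname{tr}_\omega(s\omega_0+dd^c\psi)\le-ne^{(\psi-\dot\Phi)/n}\le-ne^{v/n}$$
in the viscosity sense. So $v\le-n\log t$. For $st<1$, this reads
$$\frac{\partial}{\partial t}\,\frac{\Phi}{1-st}\ge\frac{\psi+n\log t-nst}{(1-st)^2}.$$
Integrate over $[0,t]$. The weight $(1-s\tau)^{-2}$ is nondecreasing in $\tau$, so the weighted mean of $\log\tau$ is at least $\log t-1$. This proves (ii) for $st<1$. The case $st=1$ follows by continuity.

For (iii), consider $P+\Phi-t(\psi_U+n\log t-n)-\delta t$. At an interior maximum with $t>0$, we would have $\omega\le t\,dd^c\psi_U$. The time derivative would then be negative, which is impossible. So the function is at most $\sup_UP$. Let $\delta\to0$. ∎

*Proof of Theorem 1.5.* The weights $V(t)$ and $\Psi(t)$ decrease to a common limit $\psi_X$. We have $(\omega_0/t+dd^c\Psi(t))^n\ge e^{\psi_X}$. By continuity of the Monge–Ampère operator along decreasing sequences, applied to truncations, $\psi_X$ is either a subsolution or identically $-\infty$. By Proposition 2.1(ii) with $s=0$, it dominates every subsolution. So it depends only on $X$.

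Now suppose that $K_{\overline X}+D$ is big. Given a point outside the augmented base locus, write $K_{\overline X}+D$ as the sum of an ample $\mathbb Q$-divisor and an effective $\mathbb Q$-divisor $E$ that misses the point. Let $\sigma_i$ define the components of $D$. For suitable metrics,
$$\psi_0=\log\mu_D+\log|\sigma_E|^2-2\sum_i\log\log|\sigma_i|^{-2}-C$$
is a subsolution, and $dd^c\psi_0\ge\hat\omega$ for a Kähler form $\hat\omega$ on $\overline X$.

Put $v=\psi_0-\dot\Phi$. Then $\Box v\le-\operatorname{tr}_\omega\hat\omega$ and $\Box v\le-ne^{v/n}$. The Schwarz lemma computation gives $\Box\log\operatorname{tr}_\omega\hat\omega\le C_0\operatorname{tr}_\omega\hat\omega$. With $b=C_0+2$, the function $w=\log\operatorname{tr}_\omega\hat\omega+bv$ therefore satisfies
$$\Box w\le-\operatorname{tr}_\omega\hat\omega-e^{v/n}\le-e^{w/(1+nb)}.$$
Lemma A.1 gives $\log(t\operatorname{tr}_\omega\hat\omega)\le C+b(V(t)-\psi_0)$.

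Since $V(t)\le V(1)$ for $t\ge1$, the metrics $\omega(t)/t$ are locally uniformly equivalent off $E$. The interior estimates of [SW], applied to the rescaled flows on $[t,2t]$, give smooth convergence. The limit satisfies $(dd^c\psi_X)^n=e^{\psi_X}$. ∎

## Appendix B. Estimates for plurisubharmonic functions

The first estimate controls oscillation on thin tubes. We use the notation of Subsection 4.1, and put $u_Z(t)=\sup_{\mathcal N_Z(t)}u$. The *unit shell* at $t$ is the part of $\mathcal N_Z(t)$ where $|\sigma_i|^2>e^{-t_i-1}$ for all $i\in I$.

**Proposition B.1.** *Let $u$ be $\omega_W$-psh on $F_y$. The following hold, with constants independent of $u$ and $t$ and locally uniform in $y$.*

(i) *For each $p<\infty$, the mean of $(u_Z(t)-u)^p$ over $\mathcal N_Z(t)$ is at most $C_p$.*

(ii) *If $Z'\subset Z$ and $t'\ge t$, with $t$ extended by zeros, then $0\le u_Z(t)-u_{Z'}(t')\le C(1+|t'-t|)$.*

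(iii) *If $Z$ is minimal, the unit shell at $t$ has $\mu_y$-measure between $C^{-1}$ and $C$. The $\mu_y$-integral of $u_Z(t)-u$ over it is at most $C$.*

*Proof.* We prove (i) and (ii) by induction on the codimension. For $Z=F_y$, part (i) is the compactness of quasi-psh functions.

Cover $Z$ by finitely many polydisc charts $(z,w)$ with $S_i=\{z_i=0\}$, on which $\omega_W$ has bounded potentials $g$. The supremum of $u+g$ over $\{|z_i|^2\le e^{-t_i},\ |w|\le1\}$ is convex and nonincreasing in $t$. Let $\hat u(t)$ be its maximum over the charts. It agrees with $u_Z(t)$ up to a bounded error and a bounded shift of $t$.

Suppose that one coordinate $t_i$ is bounded. Then each of these polydiscs fills a definite fraction of a tube about a stratum of codimension one less. By induction, $\hat u(t)$ is within $C$ of the supremum over that tube. In particular,
$$\hat u(t)-\hat u(t+\mathbf 1)\le C,\qquad\mathbf 1=(1,\dots,1).$$
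By convexity in the direction $\mathbf 1$, this inequality holds for all $t$. With monotonicity, we obtain (ii).

Now rescale $z_i$ by $e^{t_i/2}$. By (ii), the function $u+g-u_Z(t)$ is a psh function, bounded above by $C$, on charts of fixed size that cover a neighborhood of the tube. It is at least $-C$ at some point of the tube. Since $Z$ is connected, compactness of psh functions along a chain of charts gives (i).

On a unit shell, $\mu_y$ has a density with respect to normalized volume that is bounded below and is bounded in some $L^{p'}$ with $p'>1$. So (iii) follows from (i) and Hölder's inequality. ∎

The second estimate is a maximum principle on $X'$ that is uniform at infinity.

**Proposition B.2.** *Let $\mathcal B\subsetneq X'$ be a closed algebraic set that contains no component of $D'$. There are a compact set $\mathcal Q\subset X'-\mathcal B$ and a constant $C$ with the following property. If $R$ is large and $u$ is $2\omega_Y$-psh on $\{\rho'<R+1\}$, then*
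$$\sup_{\{\rho'\le R\}}u\le C+\sup\big\{u(z):z\in\mathcal Q,\ \ \rho'(z)\le C\ \text{ or }\ R-C\le\rho'(z)<R+1\big\}.$$

*Proof.* Take $m$ so that $mH'$ is Cartier, with canonical section $\sigma$. Let $\mathcal X$ be the total space of $\mathcal O(-mH')$, and define $\zeta:\mathcal X\to\mathbb C$ by $\zeta(\xi)=\langle\sigma,\xi\rangle$. For $\zeta\ne0$, the fiber $\mathcal X_\zeta$ is a copy of $X'-D'$. If $|\zeta|^2=e^{-mR}$, then $\{\rho'\le R\}$ corresponds to $\{|\xi|\le1\}$.

Let $\mathcal B'$ be the union of the preimage of $\mathcal B$ and the zero section over $D'$. Then $\mathcal B'\cap\mathcal X_0$ has dimension less than $n$.

Near a point of $\mathcal X_0\cap\{|\xi|\le1\}$, choose a finite proper map $(\zeta,\pi)$ from a small neighborhood onto $\Delta\times\Delta^n$, sending the point to the origin. Add a bounded local potential to $u$. The maximum of the resulting function over the fibers of $\pi|_{\mathcal X_\zeta}$ is psh on $\Delta^n$.

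Choose a small disc through $0$ whose boundary misses the proper analytic set $\pi(\mathcal B'\cap\mathcal X_0)$. Apply the maximum principle on its small translates. For small $\zeta$, this bounds $u$ near the given point by a constant plus the supremum of $u$ on a fixed compact subset of $\{|\xi|^2<e^m\}-\mathcal B'$.

Finitely many such neighborhoods cover $\mathcal X_0\cap\{|\xi|\le1\}$, and hence cover $\mathcal X_\zeta\cap\{|\xi|\le1\}$ for small $\zeta$. Let $\mathcal Q$ be the projection to $X'$ of the union of the corresponding compact sets. On this union, $\max(|\sigma|,|\xi|)$ is bounded below. This gives the two alternatives for $\rho'$. ∎
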